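\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[headings]{fullpage}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\epsi}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\card}[1]{\left\lvert#1\right\rvert}

\title{Sets with few distances in normed spaces of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Swanepoel (1999) conjectured that a set with at most $k$ non-zero distances in a $d$-dimensional normed space has at most $(k+1)^d$ points. He proved the upper bound $2^{kd}$, which has remained the best known when $d$ is large compared to $k$. We improve this bound to $2^{k^{o(1)}d}$, where the $o(1)$ term tends to zero as $k\to\infty$, uniformly in the dimension and the norm. If any two of the distances differ by a factor of at least $1+k^{-O(1)}$, we obtain the bound $k^{O(d)}$, which is best possible up to the constant in the exponent.
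\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A subset $S$ of a real normed space is a \emph{$k$-distance set} if the distances between distinct points of $S$ take at most $k$ values. In finite dimension such a set is finite. Let $n(k,d)$ be the largest cardinality of a $k$-distance set in any $d$-dimensional normed space. The grid $\{0,1,\dots,k\}^d$ in $\ell_\infty^d$ shows that $n(k,d)\geq(k+1)^d$. Our subject is a conjecture of Swanepoel \cite{Sw99} which says that no norm does better:
\begin{quote}\itshape
For all $k$ and $d$, a $k$-distance set in a $d$-dimensional normed space has at most $(k+1)^d$ points.
\end{quote}
Petty \cite{Pe71} derived the case $k=1$ from a theorem of Danzer and Gr\"unbaum \cite{DG62}. The conjecture also holds for $d=2$, and for spaces whose unit ball is a parallelotope \cite{Sw99}. In Euclidean space the much smaller bound $\binom{d+k}{k}$ is valid \cite{BBS83,Bl84}. See \cite{Sw18} for a survey.

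The general upper bounds in the literature are of two kinds. Those of the first kind are polynomial in $k$, but of a degree that is exponential in $d$. The degree $(11^d-9^d)/2$ obtained in \cite{Sw99} was lowered to $5^{d+o(d)}$ in \cite{Sw18}. Further progress came from the work of Nasz\'odi, Pach and Swanepoel \cite{NPS17} on pairwise intersecting Minkowski arrangements, a topic going back to a question of F\"uredi and Loeb \cite{FL94}. They bounded the length of a sequence of balls in which each center lies on the boundary of all earlier balls. Polyanskii \cite{Po17} sharpened their estimate and deduced that $n(k,d)\leq k^{O(3^dd)}$ for $k\geq2$; see also \cite{NS17}.

The bound of the second kind is Swanepoel's inequality $n(k,d)\leq 2^{kd}$ \cite{Sw99}. It has the conjectured form, a $d$-th power of a function of $k$, and to our knowledge it has not been improved for large $d$. Write
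\[
\beta(k):=\sup_{d\geq1}n(k,d)^{1/d},\qquad\text{so that}\qquad k+1\leq\beta(k)\leq2^k .
\]
If $S$ is a $k$-distance set in a space $\NN$, then $S^q$ is a $k$-distance set in the $\ell_\infty$-sum of $q$ copies of $\NN$. Thus $\beta(k)=\limsup_{d\to\infty}n(k,d)^{1/d}$, and the whole conjecture is equivalent to its high-dimensional form $\beta(k)=k+1$.

Our main result is that $\beta(k)$ grows more slowly than $2^{k^\epsi}$ for every $\epsi>0$. Logarithms without a subscript are natural.

\begin{thm}\label{thm:main}
Every $k$-distance set in a $d$-dimensional normed space has at most $2^{k^{o(1)}d}$ points. More precisely, as $k\to\infty$,
\[
\log\beta(k)\leq\exp\Bigl(\bigl(\sqrt2+o(1)\bigr)\sqrt{\log k\,\log\log k}\Bigr).
\]
\end{thm}

An explicit version is given in Theorem~\ref{thm:explicit} below. For large $k$, Theorem~\ref{thm:main} improves on both kinds of bound throughout the range $k\leq 2^{cd^2/\log d}$, where $c>0$ is an absolute constant. It does not settle the conjecture, and we do not know whether $\beta(k)$ is bounded by a polynomial in $k$.

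The theorem also applies to the gauge $\norm{\cdot}_K$ of an arbitrary convex body $K$ with the origin in its interior, with no dependence on the asymmetry of $K$. Indeed, if $\norm{x-y}_K$ takes at most $k$ values on the ordered pairs of distinct points of $S$, then so does the norm $\norm{x-y}_{K\cap-K}=\max\{\norm{x-y}_K,\norm{y-x}_K\}$.

In the language of distinct distances, the bound $2^{kd}$ says that $n$ points determine $\Omega(D)$ distances, where $D=(\log n)/d$. We obtain a number that is superpolynomial in $D$.

\begin{cor}\label{cor:distinct}
Let $D=(\log n)/d$. As $D\to\infty$, any $n$ points in a $d$-dimensional normed space determine at least
\[
\exp\left(\Bigl(\frac14-o(1)\Bigr)\frac{(\log D)^2}{\log\log D}\right)
\]
distinct distances.
\end{cor}

When no two of the distances are extremely close to each other, our method comes much nearer to the conjecture.

\begin{thm}\label{thm:separated}
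Let $k\geq2$, and let $S$ be a subset of a $d$-dimensional normed space with non-zero distances $\rho_1<\dots<\rho_k$.
\begin{enumerate}
\item[(a)] If $\rho_{j+1}>2\rho_j$ for all $j<k$, then $\card{S}\leq(2k)^d$.
\item[(b)] If $0<\epsi\leq1$ and $\rho_{j+1}\geq(1+\epsi)\rho_j$ for all $j<k$, then $\card{S}\leq(17k^4/\epsi)^{2d}$.
\end{enumerate}
\end{thm}

The grid satisfies the hypothesis of (b) with $\epsi=1/k$, so for $\epsi=k^{-O(1)}$ the exponent in (b) has the right order.

The proof of the bound $2^{kd}$ in \cite{Sw99} splits $S$ into clusters, bounds the size of a cluster and the number of clusters separately, and multiplies the results. We instead magnify the clusters of many different scales to a common size, and \emph{add} the magnified vectors. A single volume estimate for the resulting map yields a subset, of relative size $k^{-O(d)}$, from which many distances are missing at once. A combinatorial argument then shows that $k^{o(1)}$ such steps remove all the distances.

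Several ingredients have earlier sources. The volume estimates and the use of clusters go back to \cite{DG62,Sw99}. Grouping scales geometrically and separating them by residue classes is a familiar device; compare the logarithmic cut of \cite{NPS17}, and \cite{BLMN05,Po17}. The combinatorial argument uses a variant of the heavy path decomposition of a tree \cite{ST83}, and the usual random construction of cover-free families (see \cite{EFF85}).

Section~\ref{sec:clusters} introduces the magnifying map and proves Theorem~\ref{thm:separated}(a), which shows the idea in its simplest form. In Section~\ref{sec:explicit} we state Theorem~\ref{thm:explicit}, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:distinct} from it. Theorems~\ref{thm:explicit} and \ref{thm:separated}(b) are proved in Section~\ref{sec:upper}, except for a combinatorial lemma, whose proof occupies Section~\ref{sec:scales}.

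\section{Magnifying clusters}\label{sec:clusters}

We use two standard volume estimates, valid in every $d$-dimensional normed space. First, by the Brunn--Minkowski inequality, a set $X$ with all non-zero distances in $[1,\Delta]$ satisfies
\begin{equation}\label{eq:packing}
\card{X}\leq(\Delta+1)^d
\end{equation}
(see \cite{Sw99} or \cite[Lemma~7]{NPS17}). Second, by taking a maximal $\delta$-separated subset, one sees that a ball of radius $a$ can be covered by at most
\begin{equation}\label{eq:covering}
(1+2a/\delta)^d
\end{equation}
closed balls of radius $\delta$.

\begin{defn}
Let $X$ be a finite metric space and $r>0$. Join two points of $X$ if their distance is at most $r$. The connected components of the resulting graph are the \emph{$r$-clusters} of $X$.
\end{defn}

From now on, $S$ is a $k$-distance set in a $d$-dimensional normed space, and $R\subset(0,\infty)$ is the set of its non-zero distances. We consider clusters both of $S$ and of $R$.

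\begin{lem}\label{lem:clusters}
Let $r>0$.
\begin{enumerate}
\item[(a)] Every $r$-cluster of $S$, and every $r$-cluster of $R$, has diameter at most $kr$.
\item[(b)] Let $C$ and $C'$ be distinct $r$-clusters of $S$. Then the numbers $\norm{x-y}$, where $x\in C$ and $y\in C'$, all lie in one $r$-cluster of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
The statement about $R$ in (a) holds because $\card{R}\leq k$. Let $x_0,\dots,x_q$ be a path in $S$ with steps of length at most $r$. The numbers $\norm{x_p-x_0}$ start at $0$, change by at most $r$ at each step, and take at most $k+1$ values. When these values are listed in increasing order, consecutive ones differ by at most $r$. Hence $\norm{x_q-x_0}\leq kr$.

For (b), we can pass from any pair in $C\times C'$ to any other by moving one point at a time through a distance of at most $r$. During this process the distance between the two points stays in $R$, and changes by at most $r$ at each step.
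\end{proof}

\begin{defn}
Let $r_1,\dots,r_m>0$, let $J\subseteq[m]:=\{1,\dots,m\}$, and let $\Omega\subseteq S$. For each $j$, choose one point of $\Omega$ in every $r_j$-cluster of $S$ that meets $\Omega$. For $x\in\Omega$, let $c_j(x)$ be the point chosen in the cluster of $x$. The corresponding \emph{magnifying map} is
\[
T(x):=\sum_{j\in J}\frac{x-c_j(x)}{r_j},\qquad x\in\Omega.
\]
\end{defn}

By Lemma~\ref{lem:clusters}(a),
\begin{equation}\label{eq:bounded}
\norm{T(x)}\leq k\card{J}\quad\text{for all }x\in\Omega,
\end{equation}
however far apart the scales $r_j$ are. The next lemma bounds distances in the image from below, using only distances in $S$.

\begin{lem}\label{lem:expansion}
For all distinct $x,y\in\Omega$,
\[
\norm{T(x)-T(y)}\geq\sum_{j\in J}\frac{\norm{x-y}-\norm{c_j(x)-c_j(y)}}{r_j}.
\]
\end{lem}

\begin{proof}
We have
\[
T(x)-T(y)=\Bigl(\sum_{j\in J}\frac1{r_j}\Bigr)(x-y)-\sum_{j\in J}\frac{c_j(x)-c_j(y)}{r_j}.
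\]
Now apply the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separated}(a)]
Take $\Omega=S$, $J=[k]$ and $r_j=\rho_j$. Since $R$ has no element in $(\rho_j,2\rho_j]$, the relation $\norm{x-y}\leq\rho_j$ is transitive on $S$. Its classes are therefore the $\rho_j$-clusters, and $\norm{x-c_j(x)}\leq\rho_j$ for all $x$. As $c_k$ is constant, the term $j=k$ contributes at most $1$ to $\norm{T(x)-T(y)}$, while every other term contributes at most $2$. Thus $T(S)$ has diameter at most $2k-1$.

Suppose that $\norm{x-y}=\rho_i$, and consider the sum in Lemma~\ref{lem:expansion}. For $j\geq i$ we have $c_j(x)=c_j(y)$, so these terms are positive, and the $i$-th equals $1$. For $j<i$, the number $\rho_i$ is at distance more than $\rho_j$ from all other elements of $R$. By Lemma~\ref{lem:clusters}(b), $\norm{c_j(x)-c_j(y)}=\rho_i$, and the $j$-th term vanishes. Hence $\norm{T(x)-T(y)}\geq1$, and \eqref{eq:packing} gives $\card{S}=\card{T(S)}\leq(2k)^d$.
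\end{proof}

\section{An explicit bound}\label{sec:explicit}

The following theorem is the quantitative form of our main result.

\begin{thm}\label{thm:explicit}
Let $k\geq2$ and $t\geq1$ be integers, and let $\ell=\lfloor\log_2k\rfloor$. Then every $k$-distance set $S$ in a $d$-dimensional normed space satisfies
\[
\log\card{S}\leq252\,t\,3^t\binom{\ell+t+1}{t}k^{1/t}(\log k)^2\,d .
\]
\end{thm}

For instance, $t=2$ already gives $\log\beta(k)=O(\sqrt k\,\log^4k)$. We prove Theorem~\ref{thm:explicit} in the next two sections, after deriving its consequences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=\log k$, and for large $k$ choose $t=\lceil\sqrt{2L/\log L}\,\rceil$. Then
\[
\log\binom{\ell+t+1}{t}\leq t\log\frac{e(\ell+t+1)}{t}=\Bigl(\frac12+o(1)\Bigr)t\log L .
\]
By Theorem~\ref{thm:explicit},
\[
\log\log\beta(k)\leq\Bigl(\frac12+o(1)\Bigr)t\log L+\frac Lt+O(t+\log L)=\bigl(\sqrt2+o(1)\bigr)\sqrt{L\log L}.\qedhere
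\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distinct}]
Let $k$ be the number of distances, and $L=\log k$. Then $D\leq\log\beta(k)$. In particular $k\to\infty$ as $D\to\infty$, and Theorem~\ref{thm:main} gives $L\log L\geq(\frac12-o(1))(\log D)^2$. If $L\geq(\log D)^2$, we are done. Otherwise $\log L\leq2\log\log D$, and so $L\geq(\frac14-o(1))(\log D)^2/\log\log D$.
\end{proof}

\section{\texorpdfstring{Bounding $\card{S}$ from above}{Bounding |S| from above}}\label{sec:upper}

For a general $k$-distance set, the terms of Lemma~\ref{lem:expansion} that come from the smaller scales may be negative. The following definition records which scales can cause this.

\begin{defn}\label{defn:block}
Let $\Pi_0,\Pi_1,\dots,\Pi_m$ be partitions of a finite set $R$, each refining the next, with $\Pi_0$ the partition into singletons. Write $\Pi_j(\rho)$ for the class of $\Pi_j$ that contains $\rho$. Let $P\subseteq[m]\times R$ and $(i,\rho)\in P$.

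An index $j\in[m]$ \emph{blocks} $(i,\rho)$ in $P$ if $j<i$ and there exists $(i,\rho')\in P$ with
\[
\rho'\in\Pi_j(\rho)\setminus\Pi_{j-1}(\rho).
\]
A set $J\subseteq[m]$ \emph{clears} $(i,\rho)$ in $P$ if $i\in J$ and no element of $J$ blocks $(i,\rho)$ in $P$.
\end{defn}

We now attach such partitions to $S$. Assume that $k\geq2$, and fix a real number $\lambda\geq2k^2$. The \emph{level} of a pair of distinct points $x,y\in S$ is the unique integer $s$ such that $x$ and $y$ lie in the same $\lambda^s$-cluster of $S$, but in different $\lambda^{s-1}$-clusters. In this case $\norm{x-y}>\lambda^{s-1}$. Moreover, a path from $x$ to $y$ with steps of length at most $\lambda^s$ has a step of length more than $\lambda^{s-1}$. So $R$ meets $(\lambda^{s-1},\lambda^s]$, and at most $k$ levels occur. Clusters and levels always refer to the original set $S$, even after we pass to a subset.

Even and odd levels are treated separately. Fix a parity, let $s_1<\dots<s_m$ be the levels of this parity that occur, and put $r_j=\lambda^{s_j}$. Then
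\begin{equation}\label{eq:scales}
m\leq k\qquad\text{and}\qquad r_{j-1}\leq r_j/\lambda^2\quad(2\leq j\leq m).
\end{equation}
For $j\in[m]$, let $\Pi_j$ be the partition of $R$ into $r_j$-clusters, and let $\Pi_0$ be the partition into singletons. A pair of points with level $s_i$ and distance $\rho$ is said to have \emph{type} $(i,\rho)$. For $\Omega\subseteq S$, let $P(\Omega)\subseteq[m]\times R$ be the set of types of pairs of points of $\Omega$. Thus $P(\Omega)$ is empty exactly when no pair in $\Omega$ has a level of the chosen parity.

The next lemma removes all the types cleared by a given $J$, at the cost of one volume estimate.

\begin{lem}\label{lem:thinning}
For every $\Omega\subseteq S$ and $J\subseteq[m]$ there is a subset $\Omega'\subseteq\Omega$ with
\[
\card{\Omega'}\geq\card{\Omega}/(1+8k^2\lambda)^d
\]
such that no element of $P(\Omega')$ is cleared by $J$ in $P(\Omega)$.
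\end{lem}

\begin{proof}
Let $T$ be a magnifying map for $r_1,\dots,r_m$, $J$ and $\Omega$. Suppose that $x,y\in\Omega$ form a pair of type $(i,\rho)$, and that $J$ clears $(i,\rho)$ in $P(\Omega)$. We claim that
\begin{equation}\label{eq:far}
\norm{T(x)-T(y)}>\frac1{2\lambda}.
\end{equation}
Consider the sum in Lemma~\ref{lem:expansion}. For $j\geq i$ we have $c_j(x)=c_j(y)$, so these terms are positive. The term $j=i$ is present, and equals $\rho/r_i>1/\lambda$.

Now let $j\in J$ with $j<i$, and put $\rho'=\norm{c_j(x)-c_j(y)}$. Since $r_j\leq r_i/\lambda$, the points $c_j(x)$ and $c_j(y)$ lie in the same $(r_i/\lambda)$-clusters as $x$ and $y$, respectively. Hence they too form a pair of level $s_i$. They belong to $\Omega$, so $(i,\rho')\in P(\Omega)$. The $r_j$-clusters of $x$ and $y$ are distinct, so Lemma~\ref{lem:clusters}(b) gives $\rho'\in\Pi_j(\rho)$. As $j$ does not block $(i,\rho)$, it follows that $\rho'\in\Pi_{j-1}(\rho)$. If $j=1$, this means that $\rho'=\rho$. If $j\geq2$, then by Lemma~\ref{lem:clusters}(a) and \eqref{eq:scales},
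\[
\card{\rho'-\rho}\leq kr_{j-1}\leq kr_j/\lambda^2 .
\]
In both cases the $j$-th term is at least $-k/\lambda^2$. There are fewer than $k$ such terms, and $\lambda\geq 2k^2$, so
\[
\norm{T(x)-T(y)}>\frac1\lambda-\frac{k^2}{\lambda^2}\geq\frac1{2\lambda}.
\]
This proves \eqref{eq:far}.

By \eqref{eq:bounded}, the set $T(\Omega)$ lies in a ball of radius $k^2$. By \eqref{eq:covering}, this ball is covered by at most $(1+8k^2\lambda)^d$ balls of radius $1/(4\lambda)$. Choose one of them whose preimage under $T$ is largest, and let $\Omega'$ be this preimage. Then $\Omega'$ has the required size, and no two of its points satisfy \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separated}(b)]
Take $\lambda=2k^2/\epsi$, and fix a parity. Let $(i,\rho)\in P(S)$ and $1\leq j<i$. Since $\rho>r_i/\lambda$, the class $\Pi_j(\rho)$ has diameter at most
\[
kr_j\leq kr_i/\lambda^2<k\rho/\lambda<\epsi\rho/2 .
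\]
Every other element of $R$ differs from $\rho$ by at least $\epsi\rho/(1+\epsi)\geq\epsi\rho/2$. Hence $\Pi_j(\rho)=\{\rho\}$, and $j$ does not block $(i,\rho)$.

It follows that $J=[m]$ clears every element of $P(\Omega)$, for every $\Omega\subseteq S$. Apply Lemma~\ref{lem:thinning} to $S$ for the even levels, and then to the resulting subset for the odd levels. What remains contains no pair of points at all. Therefore $\card{S}\leq(1+16k^4/\epsi)^{2d}\leq(17k^4/\epsi)^{2d}$.
\end{proof}

In general, Lemma~\ref{lem:thinning} has to be applied repeatedly. Removing some types unblocks others, and the following lemma says that few steps are needed if the sets $J$ are well chosen.

\begin{lem}\label{lem:schedule}
Let $k\geq2$ and $t\geq1$ be integers, and let $\ell=\lfloor\log_2k\rfloor$. Let $R$ and $\Pi_0,\dots,\Pi_m$ be as in Definition~\ref{defn:block}, with $\card{R}\leq k$ and $m\leq k$. Then there are sets $J_1,\dots,J_N\subseteq[m]$, where
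\begin{equation}\label{eq:N}
N\leq14\,t\,3^t\binom{\ell+t+1}{t}k^{1/t}\log k,
\end{equation}
with the following property. If $[m]\times R\supseteq P_0\supseteq P_1\supseteq\dots\supseteq P_N$, and for each $q\in[N]$ no element of $P_q$ is cleared by $J_q$ in $P_{q-1}$, then $P_N=\emptyset$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Take $\lambda=2k^2$, so that $1+8k^2\lambda\leq17k^4\leq k^9$. Fix a parity, and let $J_1,\dots,J_N$ be given by Lemma~\ref{lem:schedule}. Starting from any $\Omega_0\subseteq S$, apply Lemma~\ref{lem:thinning} with $J_1,\dots,J_N$ in turn. This produces sets $\Omega_0\supseteq\Omega_1\supseteq\dots\supseteq\Omega_N$ with $\card{\Omega_N}\geq k^{-9Nd}\card{\Omega_0}$. The sets $P_q=P(\Omega_q)$ satisfy the hypothesis of Lemma~\ref{lem:schedule}. Hence no pair in $\Omega_N$ has a level of the chosen parity.

Do this first for the even levels, starting from $S$, and then for the odd levels, starting from the set just obtained. The final set has at most one point. Thus $\log\card{S}$ is at most $18d\log k$ times the right-hand side of \eqref{eq:N}, which is the stated bound.
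\end{proof}

\section{Choosing the scales}\label{sec:scales}

It remains to prove Lemma~\ref{lem:schedule}. Think of the partitions as a tree with leaf set $R$. An index $j$ blocks $(i,\rho)$ when a surviving branch joins the path above $\rho$ at height $j$. Only a few of these branches can be large compared to the subtree that they join, and we avoid their heights by a random choice. The small branches may be numerous. We remove them in such an order that the heights of those still present are confined to $t$ dyadic windows below $i$, and we avoid these windows by a periodic coloring.

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
Put $b=\lceil k^{1/t}\rceil$, so that $2\leq b\leq2k^{1/t}$ and $\card{R}\leq b^t$. For $\rho\in R$ and $h\in\{0,\dots,t-1\}$, let
\[
e_h(\rho):=\min\{j\in[m]:\card{\Pi_j(\rho)}>b^h\},
\]
where the minimum of the empty set is $\infty$. For $(i,\rho)\in[m]\times R$, let
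\[
\sigma_h(i,\rho):=
\begin{cases}
\lfloor\log_2(i-e_h(\rho))\rfloor&\text{if }e_h(\rho)<i,\\
-1&\text{otherwise.}
\end{cases}
\]
We call $(\sigma_0(i,\rho),\dots,\sigma_{t-1}(i,\rho))$ the \emph{signature} of $(i,\rho)$. Since $e_0(\rho)\leq\dots\leq e_{t-1}(\rho)$, a signature is a non-increasing sequence of $t$ elements of $\{-1,0,\dots,\ell\}$. So there are at most $\binom{\ell+t+1}{t}$ signatures. We order them linearly by declaring that $\sigma<\sigma'$ if $\sigma_h<\sigma'_h$ at the largest $h$ for which $\sigma_h\neq\sigma'_h$.

Let $E(\rho)$ be the set of all $j\in[m]$ such that, for some $h\in\{0,\dots,t-1\}$,
\begin{equation}\label{eq:exceptional}
\card{\Pi_j(\rho)}\leq b^{h+1}\qquad\text{and}\qquad\card{\Pi_j(\rho)}-\card{\Pi_{j-1}(\rho)}>b^h .
\end{equation}
The size of $\Pi_j(\rho)$ is non-decreasing in $j$, so for each $h$ fewer than $b$ indices satisfy \eqref{eq:exceptional}. Hence
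\begin{equation}\label{eq:few}
\card{E(\rho)}\leq tb-1 .
\end{equation}

The reason for this choice of order is the following fact.

\begin{lem}\label{lem:blockers}
Let $P\subseteq[m]\times R$, and suppose that the signature $\sigma$ of $(i,\rho)\in P$ is the least signature that occurs in $P$. If $j$ blocks $(i,\rho)$ in $P$, then either $j\in E(\rho)$, or $\lfloor\log_2(i-j)\rfloor=\sigma_h$ for some $h$.
\end{lem}

\begin{proof}
Choose $(i,\rho')\in P$ with $\rho'\in\Pi_j(\rho)\setminus\Pi_{j-1}(\rho)$, and put $Q=\Pi_j(\rho)=\Pi_j(\rho')$. Since $2\leq\card{Q}\leq b^t$, there is an $h\in\{0,\dots,t-1\}$ with
\[
b^h<\card{Q}\leq b^{h+1}.
\]
Then $e_h(\rho)\leq j<i$ and $e_h(\rho')\leq j<i$.

The classes of $\rho$ and $\rho'$ have at most $b^{h+1}$ elements in each of $\Pi_0,\dots,\Pi_j$, and they coincide in each of $\Pi_j,\dots,\Pi_m$. Therefore $e_g(\rho)=e_g(\rho')$, and so $\sigma_g(i,\rho)=\sigma_g(i,\rho')$, for all $g>h$. By the minimality of $\sigma$, we conclude that $\sigma_h(i,\rho')\geq\sigma_h$.

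If $e_h(\rho')<j$, then $\Pi_{j-1}(\rho')$ has more than $b^h$ elements. It is contained in $Q\setminus\Pi_{j-1}(\rho)$, so \eqref{eq:exceptional} holds and $j\in E(\rho)$. If $e_h(\rho')=j$, then
\[
\lfloor\log_2(i-j)\rfloor=\sigma_h(i,\rho')\geq\sigma_h=\lfloor\log_2(i-e_h(\rho))\rfloor\geq\lfloor\log_2(i-j)\rfloor,
\]
and equality holds throughout.
\end{proof}

We return to the proof of Lemma~\ref{lem:schedule}, and show how to avoid each of the two kinds of blocking index.

For the first kind, we claim that there is a family $\GG$ of at most $7tb\log k$ subsets of $[m]$ such that, for every $(i,\rho)\in[m]\times R$, some $G\in\GG$ satisfies
\begin{equation}\label{eq:isolate}
i\in G\qquad\text{and}\qquad G\cap E(\rho)\subseteq\{i\}.
\end{equation}
Form a random set $G$ by including each element of $[m]$ independently with probability $p=1/(tb)$. By \eqref{eq:few}, for a fixed $(i,\rho)$ the condition \eqref{eq:isolate} holds with probability at least $p(1-p)^{tb-1}\geq p/e$. Take
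\[
M=\lceil2e\,tb\log k\rceil\leq7tb\log k
\]
independent sets of this kind. The probability that all of them fail for some $(i,\rho)$ is at most $k^2(1-p/e)^M<k^2e^{-pM/e}\leq1$. This proves the claim.

For the second kind, given a signature $\sigma$, color each $i\in[m]$ with the vector
\[
\chi_\sigma(i):=\bigl(\lfloor i/2^{\sigma_h}\rfloor\bmod3\bigr)_{h:\,\sigma_h\geq0}.
\]
At most $3^t$ colors are used. If $j<i$ and $\lfloor\log_2(i-j)\rfloor=\sigma_h$, then $\sigma_h\geq0$ and $\lfloor i/2^{\sigma_h}\rfloor-\lfloor j/2^{\sigma_h}\rfloor\in\{1,2\}$. Hence $\chi_\sigma(j)\neq\chi_\sigma(i)$.

The sequence $J_1,\dots,J_N$ consists of one \emph{stage} for each signature $\sigma$, taken in increasing order. The stage of $\sigma$ lists, in any order, all intersections of a member of $\GG$ with a color class of $\chi_\sigma$. Thus
\[
N\leq\binom{\ell+t+1}{t}\cdot3^t\cdot7tb\log k,
\]
which gives \eqref{eq:N}.

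Let $P_0\supseteq\dots\supseteq P_N$ be as in the statement of the lemma. We show by induction on $\sigma$ that no element of signature at most $\sigma$ remains at the end of the stage of $\sigma$. By the induction hypothesis, all elements present during this stage have signature at least $\sigma$. Let $(i,\rho)$ have signature $\sigma$, and choose $G\in\GG$ satisfying \eqref{eq:isolate}. The stage contains the set
\[
J_q=\{j\in G:\chi_\sigma(j)=\chi_\sigma(i)\},
\]
and $i\in J_q$. Suppose that $(i,\rho)\in P_{q-1}$, and let $j$ block it in $P_{q-1}$. By Lemma~\ref{lem:blockers}, either $j\in E(\rho)$, in which case $j\notin G$ because $j\neq i$, or else $\chi_\sigma(j)\neq\chi_\sigma(i)$. In both cases $j\notin J_q$. Hence $J_q$ clears $(i,\rho)$ in $P_{q-1}$, and $(i,\rho)\notin P_q$. This completes the induction, and so $P_N=\emptyset$.
\end{proof}

\begin{thebibliography}{BLMN05}

\bibitem[BBS83]{BBS83}
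E.~Bannai, E.~Bannai, and D.~Stanton, \emph{An upper bound for the cardinality of an $s$-distance subset in real Euclidean space II}, Combinatorica \textbf{3} (1983), 147--152.

\bibitem[BLMN05]{BLMN05}
Y.~Bartal, N.~Linial, M.~Mendel, and A.~Naor, \emph{On metric Ramsey-type phenomena}, Ann. of Math. (2) \textbf{162} (2005), 643--709.

\bibitem[Bl84]{Bl84}
A.~Blokhuis, \emph{Few-distance sets}, CWI Tract 7, Stichting Mathematisch Centrum, Amsterdam, 1984.

\bibitem[DG62]{DG62}
L.~Danzer and B.~Gr\"unbaum, \emph{\"Uber zwei Probleme bez\"uglich konvexer K\"orper von P.~Erd\H{o}s und von V.~L.~Klee}, Math. Z. \textbf{79} (1962), 95--99.

\bibitem[EFF85]{EFF85}
P.~Erd\H{o}s, P.~Frankl, and Z.~F\"uredi, \emph{Families of finite sets in which no set is covered by the union of $r$ others}, Israel J. Math. \textbf{51} (1985), 79--89.

\bibitem[FL94]{FL94}
Z.~F\"uredi and P.~A.~Loeb, \emph{On the best constant for the Besicovitch covering theorem}, Proc. Amer. Math. Soc. \textbf{121} (1994), 1063--1073.

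\bibitem[NPS17]{NPS17}
M.~Nasz\'odi, J.~Pach, and K.~Swanepoel, \emph{Arrangements of homothets of a convex body}, Mathematika \textbf{63} (2017), 696--710; arXiv:1608.04639.

\bibitem[NS17]{NS17}
M.~Nasz\'odi and K.~J.~Swanepoel, \emph{Arrangements of homothets of a convex body II}, arXiv:1705.09253.

\bibitem[Pe71]{Pe71}
C.~M.~Petty, \emph{Equilateral sets in Minkowski spaces}, Proc. Amer. Math. Soc. \textbf{29} (1971), 369--374.

\bibitem[Po17]{Po17}
A.~Polyanskii, \emph{Pairwise intersecting homothets of a convex body}, Discrete Math. \textbf{340} (2017), 1950--1956; arXiv:1610.04400.

\bibitem[ST83]{ST83}
D.~D.~Sleator and R.~E.~Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. \textbf{26} (1983), 362--391.

\bibitem[Sw99]{Sw99}
K.~J.~Swanepoel, \emph{Cardinalities of $k$-distance sets in Minkowski spaces}, Discrete Math. \textbf{197/198} (1999), 759--767; arXiv:0712.0953.

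\bibitem[Sw18]{Sw18}
K.~J.~Swanepoel, \emph{Combinatorial distance geometry in normed spaces}, in: New Trends in Intuitive Geometry, Bolyai Soc. Math. Stud. 27, Springer, 2018; arXiv:1702.00066.

\end{thebibliography}

\end{document}
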